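\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lHom}{\operatorname{\mathcal H\mathit{om}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\isom}{\cong}

\title[Dual fibrations without the intersection theorem]
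{Dual K3 and elliptic fibrations\\ without the intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeland and Maciocia proved that suitable fine moduli spaces $Y$ of stable
sheaves on the fibres of a K3, abelian surface or elliptic fibration $X\to S$
are non-singular and derived equivalent to $X$. We give a short proof which uses
neither the intersection theorem nor big Cohen-Macaulay modules. The complex
computing Ext groups between the sheaves gives, locally, a differential form of
top degree on the normalisation of $Y$, and this form rules out singularities.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of sheaves on a variety of dimension three or more is seldom
known to be non-singular. A theorem of Bridgeland and Maciocia \cite{BM} provides
an important class of exceptions, but its proof depends on some of the harder
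results of commutative algebra. In this paper we replace those results by an
elementary argument with differential forms.

\subsection{}
We begin by recalling the setting.

\begin{defn}
\label{cy}
A morphism $\pi\colon X\to S$ between non-singular projective varieties is a
Calabi-Yau fibration if its general fibre is a variety with trivial canonical
bundle, and $K_X$ has degree zero on every curve contracted by $\pi$.
\end{defn}

For a polarisation $\ell$ of $X$, let $\M^{\ell}(X/S)$ be Simpson's moduli space
of stable sheaves on the fibres of $\pi$. An irreducible component $Y$ comes with
a morphism $\hpi\colon Y\to S$. It is called fine if it is projective and has a
universal sheaf, which we regard as a sheaf $\cP$ on $Y\times X$.

In \cite[Section 7.1]{BM} the general fibre $Y_s$ of $\hpi$ is taken to be a
single component of the moduli space of sheaves on $X_s$. We keep only the
following consequence of this standing assumption.
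\begin{itemize}
\item[$(*)$] For general $s\in S$, the sheaves parameterised by $Y_s$ all have
the same Chern character on $X_s$.
\end{itemize}
With this understood, the result to be proved is \cite[Theorem 1.2]{BM}.

\begin{thm}
\label{main}
Let $\pi\colon X\to S$ be a flat Calabi-Yau fibration of relative dimension
$d\leq 2$. Let $Y$ be a fine irreducible component of $\M^{\ell}(X/S)$ such that
$\dim Y=\dim X$ and $\hpi$ is equidimensional. Then $Y$ is non-singular, the
functor
\[\Phi=\R\pi_{X,*}(\cP\tensor\pi_Y^*(-))\colon\D(Y)\lra\D(X)\]
is an equivalence, and $\hpi$ is a flat Calabi-Yau fibration of the same type
(elliptic, K3 or abelian surface) as $\pi$.
\end{thm}

Condition $(*)$ is used in the proof in \cite{BM}, although it is not written in
the statement there. It costs no generality, since the conclusion of the theorem
implies it: the general fibre of a Calabi-Yau fibration is connected. It is
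automatic for $d=1$, where the Hilbert polynomial determines rank and degree.
For $d=2$ the theorem would be false without it, as we show in
Section~\ref{example}.

\subsection{}
The proof in \cite{BM} studies the complex on $Y\times Y$ which computes the
groups $\Ext^i_X(\cP_y,\cP_{y'})$. Since nothing is known at the outset about the
singularities of $Y$, two theorems on arbitrary local rings are brought in. The
new intersection theorem shows that the complex is supported on the diagonal, and
a refinement of it shows that $Y$ is non-singular. The original proof of the
refinement had a gap, which Bridgeland and Iyengar \cite{BI} filled by an argument
with Hochster's big Cohen-Macaulay modules. The intersection theorem itself can
also be obtained from Cohen-Macaulay complexes, which over $\C$ are supplied by
resolution of singularities and Grauert-Riemenschneider vanishing; see
\cite{IMSW}. We know of no earlier proof of Theorem \ref{main} which avoids these
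two theorems.

Our argument needs neither of them, nor any such substitute. We pull the complex
back to $Z\times Z$, where $Z$ is the normalisation of $Y$. Over the non-singular
locus of $Z$, the ordinary theory of depth shows that it resolves the diagonal.
Near any point $(z,z)$, singular or not, it is given by matrices
$\phi_1,\dots,\phi_n$, where $n=\dim Z$, the first being a row and the last a
column. Differentiating along the second factor and restricting to the diagonal
gives an $n$-form
\[d\phi_1\wedge\dots\wedge d\phi_n\]
near $z$, which has no zeros on the non-singular locus. A normal variety with such
a form is non-singular. A count of tangent vectors then shows that $Y=Z$.

\subsection{}
Several ingredients are borrowed. The criterion proved in Section \ref{removable}
is \cite[Theorem 6.1]{BM}, with completeness of the family weakened to injectivity
of the Kodaira-Spencer maps. This change is made in a 2019 footnote to \cite{BM},
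which credits Addington and Bragg. The use of the Ext complex, the comparison of
its length with the codimension of its support, and most of the verifications in
Section \ref{fibrations} also come from \cite{BM}.

The three local lemmas we use are all classical in substance, and we prove them in
full. Lemma \ref{acyclic} is an easy case of the acyclicity lemma of Peskine and
Szpiro \cite{PS}. The form in Lemma \ref{koszul} occurs in Lejeune-Jalabert's
formula for the fundamental class \cite{LJ}; see also \cite{LW}. Lemma \ref{form}
is a case of Nobile's theorem on the Nash blow-up \cite{No}, and the use of
derivations in its proof goes back to Zariski, Lipman \cite{Li} and Seidenberg
\cite{Se}. De Fernex \cite{dF} detects smoothness of a normalisation in a related
way in his work on the complex Plateau problem. What appears to be new is that the
Ext complex supplies the form to which Nobile's theorem applies.

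The method depends on characteristic zero, which is the setting of
Theorem~\ref{main}. For the criterion in positive characteristic see \cite{AB}.

\subsection*{Plan of the paper}
Section \ref{prelim} lists the standard facts that we quote, and
Section \ref{local} proves the local lemmas. The main argument is in
Section \ref{removable}. Theorem \ref{main} is deduced in
Section \ref{fibrations}. Section \ref{example}, which is not needed for the
proof, contains the example concerning $(*)$.

\subsection*{Conventions}
All schemes are over $\C$, varieties are integral, and points are closed. We write
$\D(X)$ for the bounded derived category of coherent sheaves, and
$\chi(E,F)=\sum(-1)^i\dim\Ext^i(E,F)$. The sheaf of K\"ahler differentials of $Z$
is $\Omega_Z$, and $\Omega^n_Z$ means $\bigwedge^n\Omega_Z$, not its double dual.
An equidimensional morphism is surjective, with all fibres of the same dimension.


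\section{Stable sheaves and Fourier-Mukai transforms}
\label{prelim}

Here we collect the results that will be used without proof. Throughout, $X$ is a
non-singular projective variety.

\subsection{}
\label{stable}
For moduli spaces of stable sheaves see \cite{HL,Si}. The fibre of
$\M^{\ell}(X/S)$ over $s$ is the moduli space of stable sheaves on $X_s$. Stable
sheaves are simple, and a non-zero map between stable sheaves with the same
Hilbert polynomial is an isomorphism. On a K3 or abelian surface, the moduli space
of stable sheaves has dimension $2-\chi(E,E)$ at the point $E$
\cite[Theorem 0.1]{Muk}.

\subsection{}
\label{fm}
For a parameter space already known to be non-singular, one has the criterion of
Bondal and Orlov \cite{BO} and Bridgeland \cite[Theorem 1.1]{Br}.

\begin{thm}
\label{bo}
Let $Y$ be a non-singular projective variety with $\dim Y=\dim X$, and let $\cP$
be a $Y$-flat sheaf on $Y\times X$. Suppose that each $\cP_y$ is simple and
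isomorphic to $\cP_y\tensor\omega_X$, and that $\Ext^i_X(\cP_y,\cP_{y'})=0$ for
all $i$ whenever $y\neq y'$. Then the functor $\Phi\colon\D(Y)\to\D(X)$ defined by
$\cP$ is an equivalence.
\end{thm}

Such an equivalence commutes with Serre functors \cite[Lemma 1.30]{Hu}, so
\begin{equation}
\label{serre}
\Phi(E\tensor\omega_Y)\isom\Phi(E)\tensor\omega_X.
\end{equation}
It also induces an isomorphism of vector spaces
$H^*(Y,\mathbb Q)\isom H^*(X,\mathbb Q)$ \cite[Proposition 5.33]{Hu}.

\subsection{}
\label{complex}
Let $Z$ be any variety and $\cP$ a $Z$-flat sheaf on $Z\times X$. Then $\cP$ has a
finite locally free resolution \cite[Proposition 2.1.10]{HL}. Write $p_{ij}$ for
the projections of $Z\times Z\times X$. By cohomology and base change,
\[K=\R p_{12,*}\R\lHom(p_{13}^*\cP,\,p_{23}^*\cP)\]
is a perfect complex on $Z\times Z$ whose formation commutes with derived
pull-back. Its dual $F=K^{\vee}$ therefore satisfies
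\begin{equation}
\label{fibres}
H_i(F\tensor^{\LL}\OO_{(z,w)})=\Ext^i_X(\cP_z,\cP_w)^*.
\end{equation}
Near a given point $(z,w)$ we can represent $F$ by a finite complex of free
sheaves. After cancelling invertible matrix entries, we may assume that the
differentials vanish at $(z,w)$. We call the result a \emph{minimal model} at
$(z,w)$. By \eqref{fibres}, its $i$th term has rank $\dim\Ext^i_X(\cP_z,\cP_w)$.


\section{Complexes and differential forms}
\label{local}

This section contains all the local algebra that we need. Only the last of the
three lemmas involves a possibly singular variety.

\begin{lemma}
\label{acyclic}
Let $F=(0\to F_r\to\dots\to F_0\to 0)$ be a complex of locally free sheaves on a
non-singular variety, exact outside a closed subset of codimension $c\geq r$. Then
$H_i(F)=0$ for $i>0$, and $H_0(F)$ has no non-zero subsheaf supported in
codimension greater than $r$. In particular, $F$ is exact if $c>r$.
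\end{lemma}

\begin{proof}
Let $W$ be any closed subset, of codimension $e$ say. The local cohomology sheaves
$\cH^j_W(F_i)$ vanish for $j<e$. As $F$ lies in cohomological degrees $\geq -r$,
it follows that $\cH^j_W(F)=0$ for $j<e-r$. If $W$ is the support of the homology
of $F$, then $\cH^j_W(F)=H_{-j}(F)$, which gives the first claim. So $F$ is
quasi-isomorphic to $H_0(F)$, and taking $j=0$ and any $W$ with $e>r$ gives the
second.
\end{proof}

Next we explain how to differentiate a complex. Let $A$ be the local ring of a
variety at a point $w$, and let $F$ be a complex of finite free $A$-modules whose
differentials are matrices $\phi_i\colon F_i\to F_{i-1}$. A tangent vector $v$ at
$w$ is a homomorphism $A\to\C[\eps]$, where $\eps^2=0$. Tensoring $F$ with the
sequence of $A$-modules $0\to\C\to\C[\eps]\to\C\to 0$ gives connecting maps
\begin{equation}
\label{beta}
\beta_v\colon H_i(F\tensor\C)\lra H_{i-1}(F\tensor\C).
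\end{equation}
The differential of $F\tensor\C[\eps]$ is $\phi_i(w)+\eps\,v(\phi_i)$, so
$\beta_v$ is induced by the matrix of derivatives $v(\phi_i)$.

\begin{lemma}
\label{koszul}
Suppose that $A$ is regular of dimension $n\geq 1$, and that
$0\to F_n\to\dots\to F_0\to 0$ is a free resolution of the residue field with
$F_0=F_n=A$. Then the matrix product
$d\phi_1\wedge\dots\wedge d\phi_n\in\Omega^n_A$ does not vanish at $w$.
\end{lemma}

\begin{proof}
The spaces $H_i(F\tensor\C)=\Tor^A_i(\C,\C)$ and the maps $\beta_v$ are
independent of the resolution. The Koszul resolution identifies them with
$\bigwedge^iT_w^*$ and with contraction by $v$. For $i=0$ and $i=n$ this space is
one-dimensional, so it is the whole of $F_i\tensor\C$. Hence
\[v_1(\phi_1)\cdots v_n(\phi_n)=\beta_{v_1}\cdots\beta_{v_n}\]
is a non-zero alternating function of $v_1,\dots,v_n\in T_w$. The value of
$d\phi_1\wedge\dots\wedge d\phi_n$ at $w$ is obtained by antisymmetrising this
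function, which multiplies it by $n!$.
\end{proof}

The last lemma is the one which removes singularities.

\begin{lemma}
\label{form}
Let $Z$ be a normal variety of dimension $n$. If $\Omega^n_Z$ has a global section
$\sigma$ with no zeros on the non-singular locus, then $Z$ is non-singular.
\end{lemma}

\begin{proof}
Dividing a local section of $\Omega_Z^n$ by $\sigma$ gives a function on the
non-singular locus, which extends by normality. This defines a map
$\lambda\colon\Omega^n_Z\to\OO_Z$ with $\lambda(\sigma)=1$. So if $A$ is the local
ring of $Z$ at any point, there are $x_1,\dots,x_n\in A$ for which
$u=\lambda(dx_1\wedge\dots\wedge dx_n)$ is a unit. The formula
\[\partial_i(a)=u^{-1}\lambda(dx_1\wedge\dots\wedge dx_{i-1}\wedge da\wedge
dx_{i+1}\wedge\dots\wedge dx_n)\]
defines derivations of $A$ with $\partial_i(x_j)=\delta_{ij}$. Together they give
a surjection $\Omega_A\to A^{\oplus n}$. Since $\Omega_A$ has rank $n$, the kernel
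is its torsion submodule $T$. It suffices to show that the non-zero ideal
$J=\operatorname{Ann}(T)$ is all of $A$, for then $\Omega_A$ is free of rank $n$.

Let $L_i(b\,dc)=\partial_i(b)\,dc+b\,d(\partial_ic)$ be the Lie derivative on
$\Omega_A$. For $0\neq a\in J$ and $t\in T$ we have
\[0=L_i(at)=\partial_i(a)\,t+aL_i(t).\]
This shows that $L_i(t)$ is torsion. Hence $aL_i(t)=0$, and so
$\partial_i(a)\,t=0$. Thus $\partial_i(J)\subset J$.

The $dx_i$ are a basis of $\Omega_Z$ at the generic point, so the $x_i$ are a
transcendence basis of the function field. A non-zero element of $J$ therefore
satisfies a polynomial equation over $\C[x_1,\dots,x_n]$ with non-zero constant
term $p(x)$, and then $p(x)\in J$. Some iterated partial derivative of $p$ is a
non-zero complex number, so $J=A$.
\end{proof}


\section{Removing the singularities}
\label{removable}

We now combine the three lemmas to prove a form of Theorem \ref{bo} in which $Y$
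is not assumed to be non-singular, or even reduced.

\begin{thm}
\label{criterion}
Let $X$ be a non-singular projective variety and $Y$ an irreducible projective
scheme, both of dimension $n\geq 1$. Let $\cP$ be a $Y$-flat sheaf on $Y\times X$
such that
\begin{itemize}
\item[(a)] $\Hom_X(\cP_y,\cP_{y'})$ is $\C$ if $y=y'$ and zero otherwise;
\item[(b)] $\cP_y\tensor\omega_X\isom\cP_y$ for all $y$;
\item[(c)] each Kodaira-Spencer map $T_yY\to\Ext^1_X(\cP_y,\cP_y)$ is injective;
\item[(d)] the closed set $\Gamma\subset Y\times Y$ of pairs $(y,y')$ with
$\Ext^i_X(\cP_y,\cP_{y'})\neq 0$ for some $i$ has dimension at most $n+1$.
\end{itemize}
Then $Y$ is non-singular and $\cP$ defines an equivalence $\D(Y)\to\D(X)$.
\end{thm}

\begin{proof}
Let $\nu\colon Z\to Y$ be the normalisation of $Y_{\red}$. Pull $\cP$ back to
$Z\times X$, and form the complexes $K$ and $F=K^{\vee}$ of
Section \ref{complex}. Put
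\[D=\{(z,w)\in Z\times Z:\nu(z)=\nu(w)\},\]
a closed set of dimension $n$. By (b) and Serre duality, $\Ext^n_X(\cP_z,\cP_w)$
is dual to $\Hom_X(\cP_w,\cP_z)$. So by (a), a minimal model of $F$ at $(z,w)$ has
the form
\begin{equation}
\label{model}
0\lra F_n\xrightarrow{\ \phi_n\ }F_{n-1}\lra\cdots\lra F_1
\xrightarrow{\ \phi_1\ }F_0\lra 0,
\end{equation}
where $F_0$ and $F_n$ have rank one if $(z,w)\in D$, and are zero otherwise.

Let $V$ be the non-singular locus of $Z$, and $\Delta\subset V\times V$ the
diagonal.

\medskip\noindent
\emph{Step 1. On $V\times V$, the complex $F$ resolves a line bundle on $\Delta$.}

In this step everything is restricted to $V\times V$. Away from $D$, the minimal
models are zero or have length at most $n-2$. By (d) and the finiteness of $\nu$,
their homology is supported in codimension at least $n-1$. By Lemma \ref{acyclic}
they are exact. Since $D$ has codimension $n$, the same lemma now shows that $F$
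resolves the sheaf $N=H_0(F)$, and that $N$ has no non-zero subsheaf supported in
dimension less than $n$. By \eqref{model}, $N$ is locally cyclic with support $D$.

Let $V_0\subset V$ be the preimage of the non-singular locus of $Y_{\red}$, and
take $z\in V_0$. Near $(z,z)$ we have $N=\OO/(g_1,\dots,g_r)$, where the $g_j$ are
the entries of $\phi_1$ in a minimal model. They vanish on $\Delta$. Let
$v\in T_zZ$ be a non-zero tangent vector along the second factor. By base change,
the connecting map \eqref{beta} for the complex $K$ is the map
\[\Hom_X(\cP_z,\cP_z)\lra\Ext^1_X(\cP_z,\cP_z)\]
which takes the identity to the Kodaira-Spencer class of $v$. This class is
non-zero by (c), because $\nu$ is an immersion at $z$. So some $v(g_j)$ is
non-zero. As $v$ was arbitrary, $n$ of the $g_j$ have independent differentials at
$(z,z)$, and so generate the ideal $\I_\Delta$ there.

Thus the subsheaf $\I_\Delta N\subset N$ vanishes along the diagonal of $V_0$. The
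rest of $D$ lies over the singular locus of $Y_{\red}$, and so has dimension less
than $n$. Hence $\I_\Delta N=0$. So $N$ is a locally cyclic sheaf with full
support on the variety $\Delta$, that is, a line bundle.

Since $\OO_\Delta$ is flat over the first factor, we obtain in particular that
\begin{equation}
\label{point}
\text{for $w\in V$, the restriction of $F$ to $\{w\}\times V$ resolves $\OO_w$.}
\end{equation}

\medskip\noindent
\emph{Step 2. The variety $Z$ is non-singular.}

Take any $z\in Z$, and a minimal model \eqref{model} at $(z,z)$, defined on an
open set $W\subset Z\times Z$. Then $Z'=\{w\in Z:(w,w)\in W\}$ is an open
neighbourhood of $z$. For a function $g$ on $W$, let $\delta g$ be the
differential of $g$ along the second factor, pulled back to the diagonal. It is a
section of $\Omega_{Z'}$, whose value at $w$ is the differential of $g(w,-)$ at
$w$. As $F_0$ and $F_n$ are free of rank one, the matrix product
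\[\sigma=\delta\phi_1\wedge\dots\wedge\delta\phi_n\]
is a section of $\Omega^n_{Z'}$. By \eqref{point} and Lemma \ref{koszul}, it
vanishes at no point of $V\cap Z'$. So $Z'$ is non-singular by Lemma \ref{form}.

\medskip\noindent
\emph{Step 3. The scheme $Y$ is non-singular, and $\cP$ defines an equivalence.}

We now know that $V=Z$. Any point of $Y$ is of the form $y=\nu(z)$, and (c),
\eqref{fibres} and \eqref{point} give
\[\dim T_yY\leq\dim\Ext^1_X(\cP_z,\cP_z)=\dim\Tor_1^{\OO_Z}(\OO_z,\OO_z)=n.\]
Since $Y$ has dimension $n$ at every point, it is non-singular, and $\nu$ is an
isomorphism. By Step 1 and \eqref{fibres}, all the groups
$\Ext^i_X(\cP_y,\cP_{y'})$ vanish for $y\neq y'$. Theorem \ref{bo} finishes the
proof.
\end{proof}


\section{Calabi-Yau fibrations}
\label{fibrations}

In this section we deduce Theorem \ref{main}, following \cite[Section 7]{BM}. Put
$n=\dim X$. If $d=0$ then $X=S=Y$ and there is nothing to prove, so let $d$ be $1$
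or $2$.

Choose a dense open set $U\subset S$ over which $\pi$ is smooth, its fibres are
varieties with trivial canonical bundle, and $(*)$ holds. The points of $Y$ lying
on no other component of $\M^{\ell}(X/S)$ form a dense open set $Y^{\circ}$, and
we may assume that $U\subset\hpi(Y^{\circ})$.

We shall twice use the equality
\begin{equation}
\label{twist}
\chi(G,E\tensor\omega_X)=\chi(G,E),
\end{equation}
which holds for $G,E\in\D(X)$ whenever $E$ is supported on a fibre of $\pi$.
Indeed $\ch(E)$ is represented by a rational cycle on that fibre. By Riemann-Roch
the two sides therefore differ by the degree of $K_X$ on a rational one-cycle in
the fibre, and this is zero by Definition \ref{cy}.

\subsection{}
We check the hypotheses of Theorem \ref{criterion}. Condition (a) holds by
stability.

For (b), note that $\omega_X$ is trivial on the fibres over $U$, by adjunction. So
there is a non-zero map $\cP_y\to\cP_y\tensor\omega_X$ for $y\in\hpi^{-1}(U)$, and
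by semicontinuity for all $y$. By \eqref{twist}, twisting by $\omega_X$ preserves
the Hilbert polynomials of $\cP_y$ and of its subsheaves. The two sheaves are thus
stable with the same Hilbert polynomial, and the map is an isomorphism.

For (c), let $v\in T_yY$ have zero Kodaira-Spencer class, so that the
corresponding deformation of $\cP_y$ on $X\times\Spec\C[\eps]$ is trivial. A local
function $g$ on $S$ which vanishes at $s=\hpi(y)$ acts on this deformation as
multiplication by $\eps\,v(\hpi^*g)$, and it acts on the trivial deformation as
zero. So $v$ is tangent to $Y_s$, and it classifies the trivial deformation of a
sheaf on $X_s$. Hence $v=0$.

For (d), take $s\in U$, and let $E$ and $E'$ be the sheaves on $X_s$ given by two
distinct points of $Y_s$. We claim that
\begin{equation}
\label{orth}
\Ext^k_{X_s}(E,E')=0\quad\text{for all }k.
\end{equation}
By $(*)$, the Euler characteristic $\chi(E,E')$ on $X_s$ equals $\chi(E_0,E_0)$
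for a sheaf $E_0$ in $Y_s\cap Y^{\circ}$. This is zero for $d=1$ by Riemann-Roch.
It is zero for $d=2$ by Section \ref{stable}, since the moduli space of stable
sheaves on $X_s$ has dimension two at $E_0$. The groups with $k=0$ and $k=d$
vanish by stability and Serre duality. At most one group remains, so \eqref{orth}
follows.

Let $i\colon X_s\to X$ be the inclusion. Local coordinates at $s$ pull back to a
regular sequence which cuts out $X_s$ and annihilates $i_*E$. The Koszul complex
then shows that each homology sheaf of $\LL i^*i_*E$ is a direct sum of copies of
$E$. So \eqref{orth} gives
\[\Ext^k_X(i_*E,i_*E')=\Ext^k_{X_s}(\LL i^*i_*E,E')=0\quad\text{for all }k.\]
Sheaves on different fibres have disjoint supports. Therefore $\Gamma$ lies in the
union of the diagonal and the sets $Y_s\times Y_s$ for $s\notin U$. As $\hpi$ is
equidimensional, the union of the latter sets has dimension at most
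\[(n-d-1)+2d\leq n+1.\]
This proves (d). By Theorem \ref{criterion}, $Y$ is non-singular and $\Phi$ is an
equivalence.

\subsection{}
It remains to describe $\hpi$. It is flat, being an equidimensional morphism of
non-singular varieties. If $C$ is a curve in $Y_s$, then $\Phi(\OO_C)$ is
supported on $X_s$, so \eqref{serre} and \eqref{twist} give
\[\chi(\OO_C\tensor\omega_Y)=\chi(\Phi\OO_Y,\Phi(\OO_C)\tensor\omega_X)
=\chi(\Phi\OO_Y,\Phi\OO_C)=\chi(\OO_C).\]
Thus $K_Y\cdot C=0$.

Shrink $U$ so that $\hpi$ is smooth over it, take $s\in U$, and let $Y'$ be a
connected component of $Y_s$. By \eqref{orth} and Theorem \ref{bo}, the universal
sheaf gives an equivalence $\D(Y')\to\D(X_s)$. No non-zero object of $\D(Y')$ is
orthogonal to all skyscraper sheaves, so no non-zero sheaf on $X_s$ is orthogonal
to all the sheaves parameterised by $Y'$. By \eqref{orth} again, $Y_s=Y'$.
Applying \eqref{serre} to this equivalence shows that $\omega_{Y_s}$ is trivial.

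So $\hpi$ is a Calabi-Yau fibration, and it is elliptic if $d=1$. If $d=2$, then
$X_s$ and $Y_s$ have the same total Betti number by Section \ref{fm}. This number
is $24$ for a K3 surface and $16$ for an abelian surface, so the two fibrations
have the same type. Theorem \ref{main} is proved. \qed


\section{An example}
\label{example}

We end by showing that $(*)$ does not follow from the other hypotheses of
Theorem \ref{main}, and cannot be dropped.

Let $C$ be an elliptic curve, and $S'\to S$ a connected \'etale double cover of
non-singular projective curves. Let $X$ be the quotient of $C\times C\times S'$ by
the involution which exchanges the first two factors and acts on $S'$ by the
covering transformation. Then $X\to S$ is a smooth abelian surface fibration, and
a point $t\in S'$ over $s$ identifies $X_s$ with $C\times C$.

To a point $(a,b,t)$ of $C\times C\times S'$ attach the line bundle $E=\OO_C(b)$
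on the curve $\{a\}\times C\subset X_s$. These sheaves are stable for any $\ell$
and pairwise non-isomorphic, so they sweep out an irreducible projective threefold
$Y\subset\M^{\ell}(X/S)$. On $X_s$ we have $\chi(E,E)=0$, so $\M^{\ell}(X/S)$ has
dimension at most three along $Y$, and $Y$ is a component. It is fine because
$\chi(E)=1$; see \cite[Section 2.1]{BM}.

Each fibre $Y_s$ is a disjoint union of two surfaces, one for each choice of $t$.
So $\hpi$ is equidimensional, but it is not a Calabi-Yau fibration. Sheaves $E$
and $E'$ from the two surfaces are supported on curves meeting transversally in
one point, so $\chi(E,E')=-1$ on $X_s$. Hence they have a non-split extension,
which remains non-split on $X$, and $\Phi$ is not fully faithful.


\begin{thebibliography}{99}

\bibitem{AB} N. Addington and D. Bragg, \emph{Hodge numbers are not derived
invariants in positive characteristic}, arXiv:2106.09949.

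\bibitem{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for
algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{Br} T. Bridgeland, \emph{Equivalences of triangulated categories and
Fourier-Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.

\bibitem{BI} T. Bridgeland and S. Iyengar, \emph{A criterion for regularity of
local rings}, C. R. Math. Acad. Sci. Paris 342 (2006), 723--726.

\bibitem{BM} T. Bridgeland and A. Maciocia, \emph{Fourier-Mukai transforms for K3
and elliptic fibrations}, J. Algebraic Geom. 11 (2002), 629--657;
arXiv:math/9908022, with notes added in 2019.

\bibitem{dF} T. de Fernex, \emph{Smooth solutions to the complex Plateau problem},
arXiv:1801.00503.

\bibitem{Hu} D. Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry},
Oxford University Press, 2006.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of
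sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{IMSW} S. Iyengar, L. Ma, K. Schwede and M. Walker, \emph{Maximal
Cohen-Macaulay complexes and their uses: a partial survey}, arXiv:2106.08173.

\bibitem{LW} R. L\"ark\"ang and E. Wulcan, \emph{Residue currents and fundamental
cycles}, arXiv:1505.07289.

\bibitem{LJ} M. Lejeune-Jalabert, \emph{Remarque sur la classe fondamentale d'un
cycle}, C. R. Acad. Sci. Paris S\'er. I Math. 292 (1981), 801--804.

\bibitem{Li} J. Lipman, \emph{Free derivation modules on algebraic varieties},
Amer. J. Math. 87 (1965), 874--898.

\bibitem{Muk} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves
on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem{No} A. Nobile, \emph{Some properties of the Nash blowing-up}, Pacific J.
Math. 60 (1975), 297--305.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et
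cohomologie locale}, Publ. Math. IHES 42 (1973), 47--119.

\bibitem{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely
generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem{Si} C. Simpson, \emph{Moduli of representations of the fundamental group
of a smooth projective variety I}, Publ. Math. IHES 79 (1994), 47--129.

\end{thebibliography}

\end{document}
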